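\documentclass[11pt]{article}

\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\Pr\undefined
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ACzero}{\mathrm{AC}^0}
\newcommand{\Chop}{\mathsf{Chop}}
\newcommand{\ELEMX}{\mathsf{ELEMX}_{\F_2}}

\title{A Short Proof of the Affine Lower Bound\\ for Local Chopping Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

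\begin{document}

\maketitle

\begin{abstract}
The Chopping Game of Karde\c{s} and Rossman models top-down lower bounds for
$\ACzero$ circuits.  Their main technical theorem states that an affine
Spoiler needs $m\ge n^{\Omega(k^{1/d}/d)}$ to win the $d$-round $k$-local game
for parity.  Its proof rests on the theorem of Brada\v{c}, Buci\'c, and Sudakov
on sunflowers with a prescribed core size.

We give a short, self-contained proof that uses no extremal set theory.
Duplicator keeps a distribution on vectors and tracks a single number: the
probability that two samples fail to be disjoint and of the intended weight.
Jensen's inequality and a union bound control this number through each round.
For $k=r^d$ we obtain $m\ge\bigl(n^{1/d}/(2r^2)\bigr)^r$ for every $n$, which is
the original bound with an explicit error term.  The same step gives the
accompanying lower bounds for element extraction and for linear
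Karchmer--Wigderson protocols.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A top-down lower bound for $\ACzero$ circuits starts at the output gate and
descends toward the inputs, keeping a set of one-inputs and a set of
zero-inputs that remain hard to tell apart.  In the language of Karchmer and
Wigderson \cite{KW90}, it is an adversary for the communication game in which
two parties search for a coordinate where their inputs differ.  Such
adversaries for parity were found for depth three \cite{HJP95}, for depth four
\cite{GRSS23}, and recently for every constant depth \cite{Kor26}.

Karde\c{s} and Rossman \cite{KR26} asked whether this search stays hard when
the two inputs are promised to lie at a fixed distance $k$.  They conjectured
that it does, and they proved it for strategies built from linear functions
over $\F_2$.  This paper gives an elementary proof of their result.

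\subsection{The Chopping Game}

The game is played on two subsets of $\{0,1\}^n$, initially the one-inputs and
the zero-inputs of a function.  In each round Spoiler cuts one set down by a
factor of at most $m$, Duplicator shrinks the other as she pleases, and the two
sets trade places.  A circuit of depth $d$ and fan-in $m$ with an OR gate at
the top lets Spoiler reach, in $d$ rounds, two sets separated by a single
coordinate.

The $k$-local game asks less of Spoiler.  Each surviving point may have its own
coordinate, which need only separate it from the opposite points within
distance $k$.  In the Distance-$k$ game, only opposite points at distance
exactly $k$ count.  Spoiler is \emph{affine} if he always cuts with an affine
subspace.

\subsection{Our results}

\paragraph{Affine strategies.}

Let $k=r^d$.  We show that an affine Spoiler who wins the Distance-$k$ game in
$d$ rounds must have
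\begin{equation}
\label{eq:main}
 \log m\ \ge\ \frac rd\log n-r\log(2r^2).
\end{equation}
This is \cite[Theorem~5.7]{KR26}, with the $O_k(1)$ term made explicit.  For
arbitrary $k$ and all $n\ge4^dk^4$, it follows that the $k$-local game for
parity requires $m\ge n^{k^{1/d}/(6d)}$.  This recovers
\cite[Corollary~5.8]{KR26} and also allows $k$ to grow with $n$.

\paragraph{A proof without sunflowers.}

The proof in \cite{KR26} converts Spoiler's strategy into a query algorithm and
eliminates the rounds of that algorithm one at a time.  Each elimination needs
many pairwise disjoint sets, of size exactly $r$, on which a batch of linear
queries agrees.  The ordinary sunflower lemma gives no control over the size of
the petals, so these sets are obtained from the much harder fixed-core theorem
of \cite{BBS23}.

We do not construct such a family.  Duplicator keeps only a distribution from
which two samples have a good chance of being disjoint and of the right weight.
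To answer a chop, she draws $2r$ samples and conditions on the sum of the first
$r$ agreeing with the sum of the last $r$, modulo Spoiler's subspace.  This
event has probability at least $1/m$, so one might expect the chance of a bad
pair to grow by a factor of $m$.  A two-line Fourier computation shows that the
factor is at most $m^{1/r}$, and \eqref{eq:main} follows by iteration.  The
complete argument consists of Lemmas~\ref{lem:conditioning}
and~\ref{lem:one-round} and the proof of Theorem~\ref{thm:affine}.

\paragraph{Linear queries and protocols.}

The same two lemmas give the lower bounds for exact-weight element extraction
and for linear protocols \cite[Theorems~5.4 and~5.5]{KR26}, again with the
error term $r\log(2r^2)$.

\subsection{Related work}

We keep two ideas from \cite{KR26}: Duplicator answers with a translate of
Spoiler's set, and the relevant weight is multiplied by $r$ in each round.
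Round elimination by merging coordinates into blocks was used earlier by
Chakrabarti and Stoeckl \cite{CS21}, who studied element extraction for vectors
of arbitrary odd weight.  A linear-algebraic lower bound for that version
appears in \cite{Ros19}.

The inequality behind Lemma~\ref{lem:conditioning} is a standard comparison
between closed walks of lengths $2r$ and $2r-2$.  Janzer
\cite[Section~2]{Jan20} used it to show that few closed walks in a dense graph
contain a conflicting pair of steps, and Janzer and Sudakov
\cite[Section~3]{JS22} gave a weighted version.  Our lemma is an easy case of
this method: the walk takes place in an abelian group, so any two steps can be
moved to the front.  What we add is the invariant of
Definition~\ref{def:defect}, which lets the comparison be applied round after
round in place of the sunflower theorem.

Korten's adversary \cite{Kor26} handles unrestricted protocols for parity.  It
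uses random sets of coordinates whose size grows with the message length, and
we do not know how to derive a bound for fixed $k$ from it.

\subsection*{Outline of the paper}

Section~\ref{sec:preliminaries} recalls the games.
Section~\ref{sec:one-round} analyzes a single round, and
Section~\ref{sec:lower-bounds} deduces the lower bounds.
Section~\ref{sec:future} mentions two questions left open.

\section{Preliminaries}
\label{sec:preliminaries}

The parameters $d,k,m,n,q,r,w$ are positive integers, and logarithms are
binary.  We identify $\{0,1\}^n$ with $\F_2^n$ and write $|x|$ for Hamming
weight and $\dist(x,y)=|x+y|$.  The sets of odd- and even-weight vectors are
$O_n$ and $E_n$.  For an integer $t$ and a vector $h$, the multiple $th$ is $h$
if $t$ is odd and $0$ if $t$ is even.

\begin{definition}[Local Chopping Games \cite{KR26}]
\label{def:games}
A \emph{position} is an ordered pair $(A,B)$ of subsets of $\F_2^n$.  In one
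round, Spoiler picks $A'\subseteq A$ with $|A'|\ge|A|/m$, Duplicator picks any
$B'\subseteq B$, and the position becomes $(B',A')$.  Spoiler's strategy is
\emph{affine} if $A'$ is always the intersection of $A$ with an affine
subspace.

A position is \emph{distance-$k$ terminal} if every point $x$ of either side
has a coordinate $i$ such that $x_i\ne y_i$ for all $y$ on the other side with
$\dist(x,y)=k$.  It is \emph{$k$-locally terminal} if the same holds with
$1\le\dist(x,y)\le k$.  We write $\Chop^{=k}_{d,m}(A,B)$ and
$\Chop^{\le k}_{d,m}(A,B)$, respectively, if Spoiler can force such a position
from $(A,B)$ within $d$ rounds.
\end{definition}

A strategy that wins the $k$-local game also wins the Distance-$k'$ game for
every $1\le k'\le k$.  A terminal position stays terminal when its sides are
shrunk or exchanged.  A Spoiler who wins early can therefore keep playing the
affine move $A'=A$, and we may assume that every play lasts exactly $d$ rounds.

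\section{One Round of Chopping}
\label{sec:one-round}

Conditioning on an event of probability $p$ can raise other probabilities by a
factor of $1/p$.  The first lemma describes a situation in which the factor is
only $p^{-1/r}$.

\begin{lemma}[Conditioning on a sum]
\label{lem:conditioning}
Let $z_1,\ldots,z_{2r}$ be independent, identically distributed vectors in
$\F_2^n$, let $W$ be a subspace, and let $\cE$ be the event
$z_1+\cdots+z_{2r}\in W$.  If the event $\cF$ is determined by two of the
vectors, then
\[
 \Pr[\cF\cap\cE]\ \le\ \Pr[\cF]\cdot\Pr[\cE]^{1-1/r}.
\]
\end{lemma}

\begin{proof}
By symmetry, assume that $\cF$ is determined by $z_1,z_2$.  Let $\lambda$ be
uniform in $W^\perp$, so that $\E_\lambda(-1)^{\langle\lambda,y\rangle}$ is the
indicator of $y\in W$.  Put
$\beta(\lambda)=\E_{z_1}(-1)^{\langle\lambda,z_1\rangle}$, a real number.  By
independence, $\Pr[\cE]=\E_\lambda\beta(\lambda)^{2r}$ and
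\[
 \Pr[\cE\mid z_1,z_2]
 =\E_\lambda\Bigl[(-1)^{\langle\lambda,z_1+z_2\rangle}\beta(\lambda)^{2r-2}\Bigr]
 \le\E_\lambda\beta(\lambda)^{2r-2}
 \le\Bigl(\E_\lambda\beta(\lambda)^{2r}\Bigr)^{1-1/r}.
\]
The first inequality holds because $2r-2$ is even, and the second is Jensen's
inequality.  Now sum over the values of $(z_1,z_2)$ in $\cF$, weighted by their
probabilities.
\end{proof}

We next define the quantity that Duplicator keeps small.

\begin{definition}[Defect]
\label{def:defect}
A pair of vectors is \emph{$w$-clean} if both have weight exactly $w$ and their
supports are disjoint.  The \emph{defect} $\delta_w(\nu)$ of a distribution
$\nu$ on $\F_2^n$ is the probability that two independent samples from $\nu$
are not $w$-clean.
\end{definition}

The uniform distribution on the $n$ unit vectors has $\delta_1=1/n$.  Any
distribution with $\delta_w<1$ has a $w$-clean pair in its support.  Put
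\[
 K=2r^2m^{1/r}.
\]

\begin{lemma}[One round]
\label{lem:one-round}
Let $W\subseteq V$ be subspaces of $\F_2^n$ with $|V|/|W|\le m$, and let $\nu$
be a distribution on a coset $h+V$.  Then there is a distribution $\nu'$ on
some coset $h'+W\subseteq rh+V$ such that
\[
 \delta_{rw}(\nu')\le K\delta_w(\nu).
\]
\end{lemma}

\begin{proof}
Draw $z_1,\ldots,z_{2r}$ independently from $\nu$, and set
$u=z_1+\cdots+z_r$ and $v=z_{r+1}+\cdots+z_{2r}$.  Both lie in $rh+V$, which
splits into at most $m$ cosets $C$ of $W$.  The event $\cE$ of
Lemma~\ref{lem:conditioning} says that $u$ and $v$ fall in the same one, so
$\Pr[\cE]=\sum_C\Pr[u\in C]^2\ge1/m$ by Cauchy--Schwarz.

If all $\binom{2r}{2}\le2r^2$ pairs $(z_i,z_j)$ with $i<j$ are $w$-clean, then
$(u,v)$ is $rw$-clean.  A union bound and Lemma~\ref{lem:conditioning} give
\[
 \Pr[(u,v)\text{ is not $rw$-clean}\mid\cE]
 \ \le\ 2r^2\,\delta_w(\nu)\Pr[\cE]^{-1/r}
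 \ \le\ K\delta_w(\nu).
\]
Since $\cE$ is the disjoint union of the events $\{u,v\in C\}$, the same bound
holds conditioned on one of them, say for $C=h'+W$.  Under this conditioning,
$u$ and $v$ are independent samples from a common distribution $\nu'$ on $C$.
\end{proof}

\section{Lower Bounds for Affine Strategies and Linear Protocols}
\label{sec:lower-bounds}

Duplicator applies Lemma~\ref{lem:one-round} once in each round.  The weight
grows from $1$ to $r^d$, while the defect grows from $1/n$ to at most $K^d/n$.
She survives as long as the latter is below one.

\subsection{Affine Spoiler}

\begin{theorem}[Affine strategies]
\label{thm:affine}
Let $k=r^d$.  Suppose that Spoiler has an affine strategy for
$\Chop^{=k}_{d,m}(\F_2^n,\F_2^n)$, or that $k$ is odd and he has one for
$\Chop^{=k}_{d,m}(O_n,E_n)$ or $\Chop^{\le k}_{d,m}(O_n,E_n)$.  Then
\[
 \log m\ \ge\ \frac rd\log n-r\log(2r^2).
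\]
\end{theorem}

\begin{proof}
It suffices to treat the Distance-$k$ game.  Duplicator arranges that, after
$j$ rounds, the position $(A,B)$ consists of two cosets of a subspace $V$, and
that there is a distribution $\nu$ on a coset $h+V$ with
\begin{equation}
\label{eq:invariant}
 B=A+r^{d-j}h
 \qquad\text{and}\qquad
 \delta_{r^j}(\nu)\le K^j/n.
\end{equation}
For $j=0$, let $\nu$ be uniform on the unit vectors and let $h$ be one of them.
Take $V=\F_2^n$ if the game starts from $(\F_2^n,\F_2^n)$, and $V=E_n$ if $k$
is odd and it starts from $(O_n,E_n)$.

Suppose that \eqref{eq:invariant} holds for some $j<d$.  Spoiler's next set
$A'$ is a coset of a subspace $W\subseteq V$, and $|V|/|W|=|A|/|A'|\le m$.
Take $h'$ and $\nu'$ from Lemma~\ref{lem:one-round} with $w=r^j$, and let
Duplicator reply with
\[
 B'=A'+r^{d-j-1}h'.
\]
This is legal, since $h'\in rh+V$ gives $B'\subseteq A+r^{d-j}h=B$.  Also
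$A'=B'+r^{d-j-1}h'$, so the new position $(B',A')$ satisfies
\eqref{eq:invariant} for $j+1$, with $W,h',\nu'$ in place of $V,h,\nu$.

After $d$ rounds, $B=A+h$ and $\delta_k(\nu)\le K^d/n$.  If $K^d<n$, then $h+V$
contains a $k$-clean pair $z,z'$.  For any $x\in A$, the points $x+z$ and
$x+z'$ lie in $B$ at distance $k$ from $x$, and there is no coordinate in which
both differ from $x$.  The final position is then not terminal.  A winning
strategy therefore has $n\le K^d=(2r^2)^dm^{d/r}$, which is the stated bound.
\end{proof}

\begin{corollary}[The $k$-local game for parity]
\label{cor:all-k}
Let $d,k\ge1$ and $n\ge4^dk^4$.  If Spoiler has an affine strategy for
$\Chop^{\le k}_{d,m}(O_n,E_n)$, then $m\ge n^{k^{1/d}/(6d)}$.
\end{corollary}

\begin{proof}
Choose an odd $r$ with $r\le k^{1/d}<r+2\le3r$.  The strategy also wins the
Distance-$r^d$ game.  Since $n\ge4^dr^{4d}$, we have $2r^2\le n^{1/(2d)}$, and
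Theorem~\ref{thm:affine} gives $m\ge n^{r/(2d)}$.
\end{proof}

\subsection{Linear queries and protocols}

Nothing in this subsection is needed for Theorem~\ref{thm:affine}.  We include
it to recover the other two theorems of \cite[Section~5]{KR26}.

\begin{definition}[Element extraction \cite{CS21,KR26}]
The input to $\ELEMX(k,n)$ is a hidden vector $z\in\F_2^n$ of weight $k$, and
the goal is to name a coordinate $i$ with $z_i=1$.  In each round a
deterministic algorithm chooses a matrix $U$ over $\F_2$, depending on the
earlier answers, and learns $Uz$.  Each row of $U$ counts as one query.
\end{definition}

\begin{theorem}[Linear queries]
\label{thm:elemx}
Let $k=r^q$.  If a $q$-round algorithm solves $\ELEMX(k,n)$ with at most $L$
queries per round, then $L\ge\frac rq\log n-r\log(2r^2)$.
\end{theorem}

\begin{proof}
Put $m=2^L$, and let the algorithm make no further queries after answers that
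match no input of weight $k$.  We answer so that, after $j$ rounds, the vectors
of $\F_2^n$ consistent with the answers form a coset $r^{q-j}h+V$, where $h+V$
carries a distribution $\nu$ with $\delta_{r^j}(\nu)\le K^j/n$.  Initially
$V=\F_2^n$ and $\nu$ is uniform on the unit vectors.

Given the next matrix $U$, apply Lemma~\ref{lem:one-round} with
$W=V\cap\ker U$ and $w=r^j$.  The vector $r^{q-j-1}h'$ lies in $r^{q-j}h+V$,
and we answer with its image under $U$.  The consistent vectors now form the
coset $r^{q-j-1}h'+W$, as required.  If $K^q<n$, then two inputs of weight $k$
with disjoint supports are consistent with all $q$ answers, and no output is
correct for both.  Hence $n\le K^q$.
\end{proof}

In the \emph{Distance-$k$ Karchmer--Wigderson Game}, Alice holds $x$ and Bob
holds $y$, where $\dist(x,y)=k$.  They send messages in turn, Alice first, and
must agree on a coordinate $i$ with $x_i\ne y_i$.  A deterministic protocol is
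\emph{linear} if each message is the image of the speaker's input under an
$\F_2$-linear map determined by the preceding messages.

\begin{corollary}[Linear protocols]
\label{cor:protocols}
Let $d\ge2$ and $k=r^{d-1}$.  If a $d$-round linear protocol for this game uses
at most $L$ bits per message, then $L\ge\frac{r}{d-1}\log n-r\log(2r^2)$.
\end{corollary}

\begin{proof}
As in \cite{KR26}, give Alice the input $0^n$.  Her messages and her output are
then functions of Bob's messages, of which there are at most $d-1$.  Each of
these is a batch of at most $L$ linear queries to $y$, and her output is a
coordinate with $y_i=1$.  Apply Theorem~\ref{thm:elemx} with $q=d-1$.
\end{proof}

\section{Future Directions}
\label{sec:future}

The exponent $k^{1/d}$ arises because Lemma~\ref{lem:one-round} multiplies the
weight by $r$.  A version in which each round adds only $O(r)$ to the weight
would give an exponent linear in $k$ for fixed $d$, a possibility raised in
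\cite{KR26}.  We do not know whether such a version holds.

The larger problem is to handle arbitrary chops, as the conjectures of
\cite{KR26} require.  Our proof uses the affine hypothesis twice.  A subspace
has nonnegative Fourier coefficients, which drives
Lemma~\ref{lem:conditioning}, and a single translate of Spoiler's set serves
for all the vectors in the support of $\nu'$.  Both steps would need a
substitute for general dense sets.

\end{document}
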